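\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Integration along the source fibers]{Integrating twisted Dirac brackets along the source fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a source-simply-connected Lie groupoid over $M$, and let $\phi$ be a closed 3-form on $M$. A theorem of Bursztyn, Crainic, Weinstein and Zhu describes the relatively $\phi$-closed multiplicative 2-forms on $G$ in terms of its Lie algebroid. We give a short proof which builds the form on $G$ itself. It uses only Cartan calculus, the Poincar\'e lemma for 1-forms, and the triviality of coverings of a simply connected manifold. It needs no path space, no tangent or jet groupoid, and no integration theorem from Lie theory, and it allows $G$ to be non-Hausdorff. We also deduce the correspondence between twisted Dirac structures and twisted presymplectic groupoids.
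\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the cotangent algebroid of a Poisson manifold is integrable, its source-simply-connected groupoid carries a multiplicative symplectic form \cite{MX,CaFe}. Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ} extended this fact to the Dirac structures of Courant \cite{Cou} and to their twisted version, due to \v{S}evera and Weinstein \cite{SW}. They derived the extension from a theorem about any source-simply-connected groupoid $G$ over $M$, with Lie algebroid $A$: the multiplicative 2-forms $\omega$ with $d\omega=s^*\phi-t^*\phi$ are classified by the bundle maps $\mu:A\to T^*M$ that satisfy two identities, one algebraic and one differential. In this paper we give an elementary proof of that theorem and of its consequences for Dirac structures.

The difficulty is to construct $\omega$ from $\mu$. The original proof, in the line of \cite{CaFe,CaXu}, presents $G$ as a quotient of the Banach manifold of $A$-paths \cite{CrFe} and shows that a certain 2-form descends. Several finite-dimensional proofs have appeared since, most of them as parts of more general theories.

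Bursztyn, Cabrera and Ortiz \cite{BCO}, following the method of \cite{MX}, turn $\mu$ into a Lie algebroid morphism $TA\to T^*A$ and apply Lie's second theorem. Bursztyn and Cabrera \cite{BC} simplify this by using a cocycle on $TA\oplus_ATA$. Theirs is the most direct proof we know. It requires the tangent algebroid and its identification with the algebroid of $TG$, a computation matching the identities for $\mu$ with the cocycle equation, and a proof that the integrated cocycle is bilinear and skew. The explicit local formulas of Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} are proved through the same reduction. Arias Abad and Crainic \cite{AC} obtain the theorem from a Van Est isomorphism for the Weil algebra of $A$. Crainic, Salazar and Struchiner \cite{CSS}, and for Dirac structures Li-Bland and Meinrenken \cite{LBM}, integrate a cocycle or a representation to the jet groupoid $J^1G$. This takes an additional argument, because $J^1G$ need not be source-simply-connected.

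We dispense with these auxiliary objects and solve, on $G$, the linear equations
\[
i_{\alpha^r}\omega=t^*\mu(\alpha),\qquad i_{\alpha^r}(d\omega-s^*\phi+t^*\phi)=0,
\]
where $\alpha^r$ runs over the right-invariant vector fields. The algebraic identity for $\mu$ makes the first equation solvable. The differential identity then reduces the second, in a chart, to finding a potential for a closed 1-form. Two local solutions differ by a form that is locally constant along the source fibers, so they can be patched when these fibers are simply connected. A global solution whose pull-back to the units vanishes is automatically multiplicative and has the required differential.

Several of the ideas are known. The first equation above, the derivation of the two identities from it, and the uniqueness argument by basic forms come from \cite[Sec.~3]{BCWZ}. For the algebroid of a foliation, the two identities are interpreted in \cite[Sec.~8]{BCWZ} through the filtration of forms by the number of leafwise arguments; we use the same interpretation for the foliation of $G$ by source fibers. Taking potentials along source fibers is the mechanism of the Van Est theorem in degree one \cite{WX,Cra}, and Poincar\'e lemmas that respect such a filtration are standard (see e.g.\ \cite[App.~B]{FG}). Our contribution is the observation that these ingredients already give existence. No result of the papers just cited is used in the proofs.

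\medskip
\noindent{\bf Outline of the paper:}
Section~\ref{sec:defs} fixes conventions and states the three theorems. Section~\ref{sec:mult} replaces multiplicativity by the equations above, and Section~\ref{sec:dirac} obtains the Dirac structure of a presymplectic groupoid. The equations are solved in Section~\ref{sec:solve}, which finishes the proofs. Section~\ref{sec:examples} contains examples and two by-products of the method.

\section{Definitions and statement of the results}\label{sec:defs}

\subsection{Dirac structures}
Throughout, $\phi$ is a closed 3-form on a manifold $M$. The bundle $TM\oplus T^*M$ has the symmetric pairing $\SP{(X,\xi),(Y,\zeta)}_+=\xi(Y)+\zeta(X)$, and its sections have the bracket
\[
[(X,\xi),(Y,\zeta)]_\phi=\big([X,Y],\ \Lie_X\zeta-i_Yd\xi+i_Yi_X\phi\big).
\]
A {\bf $\phi$-twisted Dirac structure} is an isotropic subbundle $L$ of rank $\dim M$ such that $\Gamma(L)$ is closed under this bracket. No isotropic subspace of a fiber has larger dimension. The bracket and the projection to $TM$ make $L$ a Lie algebroid.

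If $\omega$ is a 2-form on a manifold $N$, a map $\psi:(N,\omega)\to(M,L)$ is a {\bf Dirac map} when, for all $g\in N$,
\begin{equation}\label{eq:diracmap}
L_{\psi(g)}=\{((d\psi)_gv,\ \xi):\ v\in T_gN,\ \xi\in T^*_{\psi(g)}M,\ i_v\omega=(d\psi)_g^*\xi\}.
\end{equation}
It is {\bf anti-Dirac} when the same holds for $-\omega$.

\subsection{Lie groupoids}
Let $G$ be a Lie groupoid over $M$, with source $s$, target $t$, unit map $\eps(x)=1_x$ and inversion $\iota$. The multiplication $m$ is defined on $G_2=\{(g,h):s(g)=t(h)\}$. As in \cite{BCWZ}, the base and the $s$-fibers are Hausdorff and the $s$-fibers are connected, but $G$ need not be Hausdorff.

The Lie algebroid of $G$ is $A=\Ker(ds)|_M$, with anchor $\rho=dt|_A$. A section $\alpha$ of $A$ extends to a right-invariant vector field $\alpha^r$, which is $t$-related to $\rho(\alpha)$, and $[\alpha,\beta]^r=[\alpha^r,\beta^r]$. These vector fields span $\Ker(ds)$ at every point. For a form $\omega$ on $G$ we write
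\[
\delta\omega=m^*\omega-\pr_1^*\omega-\pr_2^*\omega,\qquad\text{and we set}\qquad \Phi=s^*\phi-t^*\phi .
\]
A 2-form $\omega$ is {\bf multiplicative} if $\delta\omega=0$, and {\bf relatively $\phi$-closed} if $d\omega=\Phi$. Any 2-form $\omega$ defines a bundle map
\[
\mu_\omega:A\to T^*M,\qquad \mu_\omega(\alpha)=\eps^*(i_{\alpha^r}\omega),
\]
which is denoted by $\rho^*_\omega$ in \cite{BCWZ}.

\begin{definition}
The pair $(G,\omega)$ is a {\bf $\phi$-twisted presymplectic groupoid} if $\omega$ is multiplicative and relatively $\phi$-closed, $\dim G=2\dim M$, and $\Ker(\omega)\cap\Ker(ds)\cap\Ker(dt)=0$ at every unit.
\end{definition}

\subsection{The theorems}
The following are Theorems 2.2, 2.4 and 2.5 of \cite{BCWZ}. The first two relate presymplectic groupoids and Dirac structures.

\begin{theorem}\label{thm:diff}
If $(G,\omega)$ is a $\phi$-twisted presymplectic groupoid, then $M$ has a unique $\phi$-twisted Dirac structure $L$ for which $t$ is a Dirac map. Moreover, $s$ is anti-Dirac, and $(\rho,\mu_\omega):A\to L$ is an isomorphism of Lie algebroids.
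\end{theorem}

\begin{theorem}\label{thm:int}
Let $L$ be a $\phi$-twisted Dirac structure, and let $G$ be a Lie groupoid with simply connected $s$-fibers, given together with a Lie algebroid isomorphism $A\cong L$. Exactly one 2-form makes $G$ a $\phi$-twisted presymplectic groupoid that induces $L$ and this isomorphism.
\end{theorem}

The main theorem is the third. It involves no condition on dimensions or kernels.

\begin{theorem}\label{thm:main}
Suppose that the $s$-fibers of $G$ are simply connected. Then $\omega\mapsto\mu_\omega$ is a bijection from the relatively $\phi$-closed multiplicative 2-forms on $G$ onto the bundle maps $\mu:A\to T^*M$ such that, for all $\alpha,\beta\in\Gamma(A)$,
\begin{align}
i_{\rho(\beta)}\mu(\alpha)&=-i_{\rho(\alpha)}\mu(\beta),\label{eq:IM1}\\
\mu([\alpha,\beta])&=\Lie_{\rho(\alpha)}\mu(\beta)-i_{\rho(\beta)}d\mu(\alpha)+i_{\rho(\beta)}i_{\rho(\alpha)}\phi.\label{eq:IM2}
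\end{align}
\end{theorem}

In \cite{BCWZ} the term $-i_{\rho(\beta)}d\mu(\alpha)$ is written as $-\Lie_{\rho(\beta)}\mu(\alpha)+d\SP{\mu(\alpha),\rho(\beta)}$, which is the same by Cartan's formula. The two identities say that $(\rho,\mu):A\to TM\oplus T^*M$ has isotropic image and takes the bracket of $A$ to $[\cdot,\cdot]_\phi$.

\section{Basic forms and multiplicative 2-forms}\label{sec:mult}

In this section we turn Theorem~\ref{thm:main} into a problem along the $s$-fibers.

Let $p:N\to B$ be a submersion of possibly non-Hausdorff manifolds. Vectors in $\Ker(dp)$ are called {\bf vertical}. A $k$-form $\eta$ on an open subset of $N$ is {\bf horizontal} if its contraction with every vertical vector is zero, and {\bf basic} if $\eta$ and $d\eta$ are both horizontal. A {\bf box} is an open set $U\cong p(U)\times D$ on which $p$ is the first projection, where $p(U)$ has coordinates $x$ and $D$ is a ball centered at $0$ with coordinates $y$. We write $\partial_j=\partial/\partial y^j$.

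At a point $g$ over $x$, a horizontal $k$-form is the pull-back of a unique element of $\Lambda^kT_x^*B$. Along $p^{-1}(x)$ we may therefore regard it as a function with values in this fixed vector space. In a box, $\eta=\sum_I\eta_I(x,y)\,dx^I$ and
\begin{equation}\label{eq:dvert}
i_{\partial_j}d\eta=\partial_j\eta ,
\end{equation}
where $\partial_j$ acts on the coefficients. So \emph{a horizontal form is basic if and only if it is locally constant along the fibers.}

\begin{lemma}\label{lem:basic}
Suppose that $p$ has connected fibers and a section $e$. A basic form $\eta$ on $N$ with $e^*\eta=0$ is zero.
\end{lemma}

\begin{proof}
The form is constant along $p^{-1}(x)$, and its value at $e(x)$ is $(e^*\eta)_x$.
\end{proof}

On $G$, the words vertical, horizontal, basic and box refer to $s:G\to M$, which has the section $\eps$. On $G_2$ they refer to $\pr_2:G_2\to G$, which has the section $e(h)=(1_{t(h)},h)$. The fibers of $\pr_2$ are copies of $s$-fibers, hence connected.

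\begin{proposition}\label{prop:system}
Let $\mu:A\to T^*M$ be a bundle map. A 2-form $\omega$ on $G$ is multiplicative and relatively $\phi$-closed, with $\mu_\omega=\mu$, if and only if
\begin{align}
&i_{\alpha^r}\omega=t^*\mu(\alpha)\quad\text{for all }\alpha\in\Gamma(A),\tag{a}\label{eq:a}\\
&d\omega-\Phi\ \text{ is horizontal},\tag{b}\label{eq:b}\\
&\eps^*\omega=0.\tag{c}\label{eq:c}
\end{align}
There is at most one such form.
\end{proposition}

\begin{proof}
The vector fields $(\alpha^r,0)$ span the vertical bundle of $G_2$. Each is related to $\alpha^r$ by $\pr_1$ and, by right invariance, also by $m$. In addition, $m\circ e=\pr_2\circ\, e=\mathrm{id}$ and $\pr_1\circ\, e=\eps\circ t$. Hence every form $\omega$ satisfies
\begin{equation}\label{eq:delta}
i_{(\alpha^r,0)}\delta\omega=(m^*-\pr_1^*)(i_{\alpha^r}\omega),\qquad e^*\delta\omega=-t^*\eps^*\omega .
\end{equation}
Suppose that $\delta\omega=0$, $d\omega=\Phi$ and $\mu_\omega=\mu$. Pulling back the first identity by $e$ gives \eqref{eq:a}, pulling back the second by $\eps$ gives \eqref{eq:c}, and \eqref{eq:b} is trivial.

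Conversely, assume \eqref{eq:a}--\eqref{eq:c}. Pulling back \eqref{eq:a} by $\eps$ gives $\mu_\omega=\mu$. The form $d\omega-\Phi$ is closed, horizontal and killed by $\eps^*$, so it vanishes by Lemma~\ref{lem:basic}. Next, the relations
\[
t\circ m=t\circ\pr_1,\qquad s\circ m=s\circ\pr_2,\qquad s\circ\pr_1=t\circ\pr_2
\]
give $d\,\delta\omega=\delta\Phi=0$. By \eqref{eq:delta}, \eqref{eq:a} and the first of these relations, $\delta\omega$ is horizontal. By \eqref{eq:delta} and \eqref{eq:c}, $e^*\delta\omega=0$. So $\delta\omega=0$, again by Lemma~\ref{lem:basic}.

Finally, the difference of two solutions of \eqref{eq:a}--\eqref{eq:c} is basic and killed by $\eps^*$, hence zero.
\end{proof}

The next computation is used in both directions of the main theorem.

\begin{lemma}\label{lem:cartan}
If a 2-form $\theta$ satisfies \eqref{eq:a} on an open subset of $G$, then on that subset $i_{\beta^r}i_{\alpha^r}\theta=t^*(i_{\rho(\beta)}\mu(\alpha))$ and
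\[
i_{\beta^r}i_{\alpha^r}(\Phi-d\theta)=t^*\Big(\mu([\alpha,\beta])-\Lie_{\rho(\alpha)}\mu(\beta)+i_{\rho(\beta)}d\mu(\alpha)-i_{\rho(\beta)}i_{\rho(\alpha)}\phi\Big).
\]
\end{lemma}

\begin{proof}
The vector fields $X=\alpha^r$ and $Y=\beta^r$ are vertical and $t$-related to $\rho(\alpha)$ and $\rho(\beta)$. This gives the first formula, and also $i_Yi_X\Phi=-t^*(i_{\rho(\beta)}i_{\rho(\alpha)}\phi)$. For the second, substitute \eqref{eq:a} into the Cartan identity
\[
i_Yi_Xd\theta=\Lie_Xi_Y\theta-i_Yd\,i_X\theta-i_{[X,Y]}\theta .\qedhere
\]
\end{proof}

Taking $\theta=\omega$ and pulling back by $\eps$, we obtain:

\begin{corollary}\label{cor:IM}
If $\omega$ is multiplicative and relatively $\phi$-closed, then $\mu_\omega$ satisfies \eqref{eq:IM1} and \eqref{eq:IM2}.
\end{corollary}

\section{From presymplectic groupoids to Dirac structures}\label{sec:dirac}

Let $\omega$ be multiplicative and relatively $\phi$-closed. Since $dt$ is onto, \eqref{eq:a} shows that a vector in $A_x$ lies in $\Ker(\omega)$ exactly when $\mu_\omega$ kills it. Thus, at the units,
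\begin{equation}\label{eq:kernel}
\Ker(\omega)\cap\Ker(ds)\cap\Ker(dt)=\Ker(\rho,\mu_\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The bundle $A$ has rank $\dim M$, and $(\rho,\mu_\omega)$ is injective by \eqref{eq:kernel}. By Corollary~\ref{cor:IM}, its image $L$ is a $\phi$-twisted Dirac structure and $(\rho,\mu_\omega):A\to L$ is a Lie algebroid isomorphism.

Consider the right-hand side of \eqref{eq:diracmap} for $\psi=t$. It is isotropic because $\omega$ is skew. It contains $L_{t(g)}$, as one sees from \eqref{eq:a} by taking $v=\alpha^r_g$. It therefore equals $L_{t(g)}$, and $t$ is a Dirac map. This property determines $L$, since $t$ is surjective.

Pulling back $\delta\omega=0$ by $g\mapsto(g,g^{-1})$ gives $\omega+\iota^*\omega=t^*\eps^*\omega=0$. Hence $s=t\circ\iota$ is anti-Dirac.
\end{proof}

\section{Constructing the multiplicative form}\label{sec:solve}

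In this section $\mu:A\to T^*M$ satisfies \eqref{eq:IM1} and \eqref{eq:IM2}, and we solve \eqref{eq:a}--\eqref{eq:c}. A {\bf local solution} is a 2-form on an open subset of $G$ that satisfies \eqref{eq:a} and \eqref{eq:b}. Two local solutions differ by a basic form where both are defined, and a local solution plus a basic form is again a local solution.

\begin{lemma}\label{lem:local}
Every box carries a local solution.
\end{lemma}

\begin{proof}
Right translation identifies $\Ker(ds)$ with $t^*A$. So there is a bundle map $\sigma:\Ker(ds)\to T^*G$ with $\sigma(\alpha^r)=t^*\mu(\alpha)$. Put $\sigma_j=\sigma(\partial_j)$. In the box, \eqref{eq:a} reads $i_{\partial_j}\omega=\sigma_j$, and \eqref{eq:IM1} gives $\sigma_j(\partial_l)=-\sigma_l(\partial_j)$. Therefore \eqref{eq:a} holds for
\begin{equation}\label{eq:theta}
\theta=\sum_j dy^j\wedge\sigma_j-\frac12\sum_{j,l}\sigma_j(\partial_l)\,dy^j\wedge dy^l .
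\end{equation}

By Lemma~\ref{lem:cartan} and \eqref{eq:IM2}, the closed form $K=\Phi-d\theta$ vanishes when contracted with any two vertical vectors. Hence
\[
K=K_0+\sum_j dy^j\wedge K_j
\]
with $K_0$ and the $K_j$ horizontal. The terms of $dK=0$ that contain two $dy$'s say that $\partial_lK_j=\partial_jK_l$. By the Poincar\'e lemma in the variables $y$, the horizontal 2-form
\[
\eta(x,y)=\int_0^1\sum_j y^jK_j(x,\tau y)\,d\tau
\]
satisfies $\partial_j\eta=K_j$. By \eqref{eq:dvert}, this means that $d\eta-K=d(\theta+\eta)-\Phi$ is horizontal. So $\theta+\eta$ is a local solution.
\end{proof}

\begin{lemma}\label{lem:global}
If the $s$-fibers are simply connected, then \eqref{eq:a}--\eqref{eq:c} have a solution on $G$.
\end{lemma}

\begin{proof}
Cover $G$ by boxes $U_a$ with local solutions $\omega_a$. We will correct each $\omega_a$ by a 2-form $c_a$ on $s(U_a)$.

Fix $x\in M$, and put $F=s^{-1}(x)$ and $W=\Lambda^2T_x^*M$. The basic forms $\omega_a-\omega_b$ give locally constant functions $U_a\cap U_b\cap F\to W$, which satisfy the cocycle identity. Acting by translation, they are the transition functions of a covering of $F$ whose fiber is the discrete set $W$. Since $F$ is simply connected, this covering has a section. Each nonempty $U_a\cap F$ is a ball, so the section is given by elements $c_a(x)\in W$ such that
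\begin{equation}\label{eq:patch}
\omega_a-s^*c_a(x)=\omega_b-s^*c_b(x)\quad\text{at all points of }U_a\cap U_b\cap F .
\end{equation}
After adding the same element of $W$ to all the $c_a(x)$, we may assume that
\begin{equation}\label{eq:normal}
c_a(x)=(\eps^*\omega_a)_x
\end{equation}
for one box $U_a$ containing $1_x$. By \eqref{eq:patch}, this then holds for every such box.

Doing this for each $x$ defines sections $c_a$ of $\Lambda^2T^*M$ over $s(U_a)$. We check that they are smooth near a given $x$. If $1_x\in U_a$, this follows from \eqref{eq:normal}. If $U_a\cap U_b$ meets $F$, choose a section $\gamma$ of $s$ near $x$ with values in $U_a\cap U_b$. Then \eqref{eq:patch} shows that $c_a-c_b=\gamma^*(\omega_a-\omega_b)$ is smooth near $x$. Since $F$ is connected, any box that meets $F$ is linked to a box containing $1_x$ by a finite chain of such overlaps. So all the $c_a$ are smooth.

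The local solutions $\omega_a-s^*c_a$ agree on overlaps by \eqref{eq:patch}, and the form they define satisfies \eqref{eq:c} by \eqref{eq:normal}.
\end{proof}

No partition of unity on $G$ was used, so the non-Hausdorff case needs no separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\omega\mapsto\mu_\omega$ takes values in the stated set by Corollary~\ref{cor:IM}. It is injective by Proposition~\ref{prop:system}, and surjective by the same proposition and Lemma~\ref{lem:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Write the given isomorphism $A\to L$ as $(\rho,\mu)$. It has isotropic image and preserves brackets, so $\mu$ satisfies \eqref{eq:IM1} and \eqref{eq:IM2}. By Theorem~\ref{thm:main}, exactly one relatively $\phi$-closed multiplicative 2-form $\omega$ has $\mu_\omega=\mu$. We have $\dim G=\dim M+\operatorname{rank}L=2\dim M$, and the space \eqref{eq:kernel} is zero. Thus $(G,\omega)$ is a $\phi$-twisted presymplectic groupoid, and it induces $L$ and the given isomorphism.
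\end{proof}

\section{Examples and complements}\label{sec:examples}

Nothing in this section is needed for the theorems above. The $s$-fibers are now only assumed to be connected.

\subsection{Periods}
Let $\mu$ satisfy \eqref{eq:IM1} and \eqref{eq:IM2}. The covering in the proof of Lemma~\ref{lem:global} is still defined, and its monodromy is a homomorphism
\[
\per_x:\pi_1(s^{-1}(x),1_x)\to\Lambda^2T_x^*M .
\]

\begin{corollary}
The map $\mu$ comes from a relatively $\phi$-closed multiplicative 2-form on $G$ if and only if $\per_x=0$ for all $x$. In particular, Theorem~\ref{thm:main} holds whenever $H^1(s^{-1}(x);\R)=0$ for all $x$.
\end{corollary}

\begin{proof}
The covering has a section exactly when $\per_x=0$, and simple connectivity was used only to obtain that section. Conversely, if $\omega$ is a global solution, the basic forms $\omega_a-\omega$ define a section.
\end{proof}

For Dirac structures, a criterion in terms of the jet groupoid is given in \cite{LBM}.

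\begin{example}({\it Circle bundles})
Let $G=(\R/\mathbb{Z})\times M$, regarded as a bundle of groups, and let $\phi=0$. The anchor and the bracket vanish, so $\mu(1)$ may be any 1-form $\xi$ on $M$. Each local lift $y$ of the circle coordinate gives a local solution $d(y\xi)$, which changes by $d\xi$ after one turn. Hence $\mu$ integrates to $G$ exactly when $\xi$ is closed.
\end{example}

\subsection{Action groupoids}
Sometimes the first approximation \eqref{eq:theta} needs no correction.

\begin{example}({\it Equivariantly closed 3-forms})
Let a connected Lie group $H$ act on $M$, and let $G=H\times M$ with $s(g,x)=x$ and $t(g,x)=gx$. Regard the elements of the Lie algebra $\mathfrak h$ as constant sections of $A$. Suppose that $\mu$ satisfies \eqref{eq:IM1} and
\[
\mu([v,w])=\Lie_{\rho(v)}\mu(w),\qquad d\mu(v)=i_{\rho(v)}\phi\qquad(v,w\in\mathfrak h).
\]
Choose a basis $v_j$ of $\mathfrak h$, with dual right-invariant 1-forms $\bar\lambda^j$ on $H$, and put
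\[
\theta=\sum_j\bar\lambda^j\wedge t^*\mu(v_j)-\frac12\sum_{j,l}t^*\SP{\mu(v_j),\rho(v_l)}\,\bar\lambda^j\wedge\bar\lambda^l .
\]
As in \eqref{eq:theta}, this form satisfies \eqref{eq:a}. It pulls back to zero on the slices $\{g\}\times M$, which gives \eqref{eq:c}. The flow of $v^r$ permutes the slices, so $\Lie_{v^r}\theta$ also pulls back to zero on them. Moreover,
\[
i_{w^r}\Lie_{v^r}\theta=t^*\big(\Lie_{\rho(v)}\mu(w)-\mu([v,w])\big)=0 .
\]
Thus $\Lie_{v^r}\theta=0$, and $i_{v^r}d\theta=-t^*d\mu(v)=i_{v^r}\Phi$, which is \eqref{eq:b}. By Proposition~\ref{prop:system}, $\theta$ is the multiplicative form that integrates $\mu$. This recovers the formula of \cite[Sec.~6.4]{BCWZ}.
\end{example}

\subsection{Forms of other degrees}
Let $k\ge1$, let $\phi$ be a closed $(k+1)$-form, and let $\mu$ take values in $\Lambda^{k-1}T^*M$. The only step in the proof of Theorem~\ref{thm:main} that depends on the degree is \eqref{eq:theta}. To replace it, write $\sum_jdy^j\wedge\sigma_j=\sum_{q\ge1}\theta_q$, where $\theta_q$ collects the terms with $q$ factors $dy$. By \eqref{eq:IM1},
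\[
i_{\partial_l}\sum_jdy^j\wedge\sigma_j=\sigma_l+\sum_jdy^j\wedge i_{\partial_j}\sigma_l .
\]
So $i_{\partial_l}\theta_q$ is $q$ times the part of $\sigma_l$ with $q-1$ factors $dy$, and $\theta=\sum_q\theta_q/q$ satisfies \eqref{eq:a}. The rest of the proof is unchanged. It gives Theorem~\ref{thm:main} for multiplicative $k$-forms, a result of Arias Abad and Crainic \cite{AC}.

\end{document}
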